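# All Equilibria of the Second-Price Auction with Interdependent Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equilibria of the second-price auction with three or more bidders are completely known for independent private values. For interdependent values, the known uniqueness results assume symmetric strategies, or continuous and strictly increasing ones. We remove these restrictions for symmetric bidders with independent signals. Under single crossing and a monotonicity condition on pivotal values, we determine all Bayesian Nash equilibria, including the mixed and discontinuous ones. Above a cutoff signal, everyone follows the Milgrom–Weber strategy. Below it, the object is either unsold or always won by the same bidder. We obtain the exact range of reserve prices under which the equilibrium is unique. For additive values, our monotonicity condition is necessary as well as sufficient. Finally, for every number of bidders $n\ge3$, we construct an open set of common-value auctions that have asymmetric equilibria in continuous and strictly increasing strategies.

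## I. Introduction

### A. Motivations

Most predictions about second-price auctions with interdependent values rely on the symmetric equilibrium of Milgrom and Weber [1]. With two bidders and a common value, it is only one of a continuum of equilibria [2]. A third bidder imposes more constraints, because every price must be consistent with the incentives of two rivals.

For independent private values, Blume and Heidhues [3] showed exactly what these constraints leave. Bidders bid their values above a cutoff, one bidder may take the object below it, and an effective reserve price restores uniqueness. With private values, however, a bidder's gain from winning at a given price does not depend on whom it beats. With interdependent values, this gain depends on the opponents' strategies, and it can change sign many times as the price rises. To our knowledge, the full equilibrium set has not been determined even for the wallet game [4] with three bidders and uniform signals.

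### B. Contributions

We address two questions for $n\ge3$ bidders: (1) *What are all the equilibria when values are interdependent?* (2) *Does a third bidder always eliminate the asymmetric equilibria in continuous and strictly increasing strategies?*

The main difficulty is that a bidder may skip a range of bids, in which case it satisfies no first-order condition there. We measure each bidder's loss from deviating into such a range, and subtract the second smallest of these losses. The difference vanishes for the two bidders with the highest and the lowest marginal signals. This prevents all the other bidders from moving unless the marginal signals coincide.

Our results are as follows.

- *Characterization of all equilibria:* Under two assumptions, every equilibrium has a cutoff form, and we identify all feasible cutoffs (Theorems 1 and 2). The assumptions cover private values and all linear models with log-concave signal distributions, including the wallet game.
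- *Exact reserve price for uniqueness:* The equilibrium is unique if and only if the reserve price exceeds the expected value of a bidder with the lowest signal (Corollary 1).
- *Sharpness:* For additive values and every $n\ge3$, the characterization holds at all reserve prices if and only if our monotonicity condition holds (Theorem 3).
- *Robust asymmetric equilibria:* The answer to question (2) is yes under our assumptions (Corollary 2). It is no in general, even for generic common values (Theorem 4).

### C. Related Work

The closest works are [3] and [5]. Blume and Heidhues [3] treated private values and allowed different distributions across bidders. Our cutoff equilibria are the counterparts of theirs. Bikhchandani and Riley [5] studied common values, and gave sufficient conditions for uniqueness among continuous and strictly increasing strategies when $n\ge3$. Levin and Harstad [6] and Pesendorfer and Swinkels [7] proved uniqueness among symmetric equilibria. References [5]–[7] allow correlated signals. We assume independent signals, but place no restriction on strategies. For the first-price auction, McAdams [8] established uniqueness in the symmetric affiliated model.

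Our first two lemmas adapt standard techniques: comparing incentive constraints to obtain monotonicity, and using small deviations to exclude ties. See [9] for first-price auctions, and [10] for a second-price auction with a reserve and externalities.

## II. System Model

### A. Basic Settings

There are one object and $n\ge3$ risk-neutral bidders. Bidder $i$ privately observes a signal $x_i$. The signals are independent and identically distributed. We measure them in quantiles, so each is uniform on $[0,1]$.

Bidder $i$'s value is $v_i(\boldsymbol x)=v(x_i,\boldsymbol x_{-i})\ge0$. The function $v$ is continuously differentiable on $[0,1]^n$ and has a positive derivative in its first argument. It is symmetric and nondecreasing in the other arguments.

### B. Auction and Payoffs

The seller sets a reserve price $r\ge0$. Each bidder submits a bid in $\{\mathrm N\}\cup[r,\infty)$, where $\mathrm N$ means abstention and ranks below $r$. The highest numerical bid wins, and ties are broken by independent uniform priorities. The winner pays the maximum of $r$ and the other bids.

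Given a profile of mixed strategies, let $U_i(x,b)$ be bidder $i$'s expected payoff from bid $b$ with signal $x$. Let $u_i(x)=\sup_bU_i(x,b)$, which is nonnegative and Lipschitz. The profile is an *equilibrium* if $U_i(x_i,b_i)=u_i(x_i)$ almost surely for every $i$. We identify profiles that differ only on null sets of signals.

### C. Pivotal Values

For $\boldsymbol\phi\in(0,1]^n$ and $i\ne j$, define
$$v_{ij}(\boldsymbol\phi)=\mathbb E\left[v_i\mid x_i=\phi_i,\ x_j=\phi_j,\ x_k\le\phi_k\text{ for }k\ne i,j\right].$$
This is bidder $i$'s value when it just beats bidder $j$ and the marginal signals are $\boldsymbol\phi$.

**Assumption 1 (Single Crossing).** If $x_i\ge x_j$, then $v_i(\boldsymbol x)\ge v_j(\boldsymbol x)$.

**Assumption 2 (Monotone Pivotal Values).** For distinct $i,j,k$, if $\phi_i>\phi_k$, then $v_{ij}(\boldsymbol\phi)>v_{kj}(\boldsymbol\phi)$.

Assumption 1 allows pure common values. It implies $v_{ij}\ge v_{ji}$ whenever $\phi_i\ge\phi_j$. Assumption 2 says that, of two bidders facing the same rival, the one with the higher marginal signal gains more by beating it. If $\phi_i=\phi_k$, symmetry gives $v_{ij}=v_{kj}$.

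We call the values *additive* if $v_i=h(x_i)+\sum_{j\ne i}g(x_j)$, where $h'>0$ and $h'\ge g'\ge0$. Such values satisfy Assumption 1. We write $\bar g(x)=\int_0^1g(\theta x)\,d\theta$, and use the same notation for other functions. Define $a=h-\bar g$.

**Proposition 1.** *Suppose that Assumption 1 holds.*

1. *Assumption 2 holds if $x_i\,\partial v_i/\partial x_i>x_k\,\partial v_i/\partial x_k$ whenever $x_i>x_k$.*
2. *For additive values, Assumption 2 holds if and only if $a$ is strictly increasing.*
3. *Let $v_i=S_i+\lambda\sum_{j\ne i}S_j$ with $\lambda\in[0,1]$, where $S_i=F^{-1}(x_i)$. If the distribution function $F$ is log-concave and has a continuous positive density on its support $[0,\bar s]$, then Assumption 2 holds.*

The proofs of Proposition 1 and of all theorems are in the appendix.

## III. Bidders' Equilibrium Strategies

In this section, we impose Assumptions 1 and 2. We first define and construct the cutoff equilibria, and then show that there are no others.

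### A. Definition of Cutoff Profiles

Define the following functions, extended continuously to $y=0$:
$$\begin{aligned}
b^*(y)&=v_{12}(y,\dots,y),\\
e(y)&=\mathbb E[v_1\mid x_1=y,\ x_j\le y\text{ for }j\ne1],\\
e_0(y)&=\mathbb E[v_1\mid x_1=0,\ x_j\le y\text{ for }j\ne1].
\end{aligned}$$
The function $b^*$ is the symmetric strategy of [1]. Both $b^*$ and $e$ are strictly increasing, $e_0$ is nondecreasing, and $e_0\le e\le b^*$. Let $x_r$ be the smallest $y$ with $e(y)\ge r$, or $x_r=1$ if there is none.

**Definition 1.** A strategy profile is a *cutoff profile* with cutoff $\hat x\in[0,1]$ if the following hold almost surely. Every bidder with $x_i>\hat x$ bids $b^*(x_i)$. If some signal exceeds $\hat x$, the bidder with the highest signal wins. When no signal exceeds $\hat x$, the outcome has one of two forms:

- *Form S (symmetric):* all bidders bid $\mathrm N$;
- *Form F (favored bidder):* $\hat x>0$, and one fixed bidder always wins.

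### B. Existence of Cutoff Equilibria

**Theorem 1.** *The profile of form S with $\hat x=x_r$ is an equilibrium. For every $\hat x\in(0,1]$ with $e_0(\hat x)\ge r$, there is an equilibrium of form F with cutoff $\hat x$.*

In the second construction, the favored bidder bids $e(\hat x)$ below the cutoff. Its opponents treat this bid as a reserve price.

### C. Characterization of All Equilibria

**Theorem 2.** *Every equilibrium is a cutoff profile. It has either form S with $\hat x=x_r$, or form F with $e_0(\hat x)\ge r$.*

The proof has three steps. First, we represent an arbitrary equilibrium by a monotone path of marginal signals. Second, we show that the bidders with the extreme marginal signals have zero relative loss from deviating. Third, we deduce that the path cannot leave the diagonal, and can approach it only along one coordinate.

### D. Conditions for Uniqueness

Form F is feasible exactly when $e_0(1)\ge r$. Hence Theorems 1 and 2 give the following result.

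**Corollary 1.** *The equilibrium is unique if and only if $r>\mathbb E[v_1\mid x_1=0]$.*

With private values, the threshold is the lowest possible value, as in [3]. With interdependent values, it can be much higher. For the wallet game $v_i=\sum_jx_j$, we have
$$b^*(y)=\frac{(n+2)y}{2},\qquad e(y)=\frac{(n+1)y}{2},\qquad e_0(y)=\frac{(n-1)y}{2}.$$
The feasible cutoffs of form F are the numbers $\hat x\in(0,1]$ with $\hat x\ge2r/(n-1)$. The equilibrium is unique exactly when $r>(n-1)/2$.

**Corollary 2.** *Suppose that all bidders use continuous and strictly increasing bid functions in an equilibrium, and at least two bidders win with positive probability. Then all bidders use $b^*$.*

Indeed, form F would require $\hat x<1$. By continuity, the other bidders' bids would approach $b^*(\hat x)$ from below. They would then sometimes beat the favored bidder's types below $\hat x$, which is a contradiction. Hence the equilibrium has form S, and its cutoff is zero because nobody abstains.

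## IV. Equilibria Without Monotone Pivotal Values

### A. Additive Values

We first show that Assumption 2 cannot be weakened for additive values.

**Theorem 3.** *Let the values be additive, $n\ge3$, and $r=0$. Every equilibrium is a cutoff profile if and only if $a$ is strictly increasing.*

When the condition fails, $a$ takes the same value at two signals. Between these signals, the bidders can use distinct constant bids, so that the object is allocated by a fixed priority order.

### B. Continuous and Strictly Increasing Strategies

The equilibria behind Theorem 3 are discontinuous. Continuous examples are easy to find in degenerate cases. For instance, under the common value $\prod_ix_i$, all pivotal values equal $2^{2-n}\prod_i\phi_i$. The bids $2^{2-n}x_i^{1/\alpha_i}$ then form an equilibrium for any positive weights $\alpha_i$ summing to one. Such an example leaves open the possibility that uniqueness is generic. The next theorem excludes it.

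**Theorem 4.** *Let $n\ge3$ and $r=0$. The space of symmetric $C^2$ functions on $[0,1]^n$ contains a nonempty open set of positive functions $V$, with positive partial derivatives, that have the following property. The auction with common value $V$ has an asymmetric equilibrium in which all bid functions are continuous, are strictly increasing, and have the same range.*

## V. Conclusion

We determined all equilibria of the symmetric second-price auction with at least three bidders and independent signals, under single crossing and monotone pivotal values. The only possible asymmetry in the allocation is that one bidder takes the object when all signals are low. Our condition is exact for additive values. Without it, asymmetric equilibria can be continuous, strictly increasing, and robust to perturbations.

Our characterization does not cover correlated signals. The first step of the proof uses independence, and monotonicity in second-price auctions is known to be delicate under affiliation [11].

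## Appendix

### A. Proof of Proposition 1

**Part I.** Let $\phi_i=z>w=\phi_k$. Then $v_{ij}-v_{kj}$ is an average of
$$v(z,\theta w,\boldsymbol y)-v(w,\theta z,\boldsymbol y),$$
where $\theta$ is uniform on $(0,1)$ and $\boldsymbol y$ contains the remaining signals. Let $m=\max\{w,\theta z\}<z$. Assumption 1 gives $v(w,\theta z,\boldsymbol y)\le v(m,\theta zw/m,\boldsymbol y)$. By the hypothesis, $s\mapsto v(s,\theta zw/s,\boldsymbol y)$ has a positive derivative on $(m,z)$. Hence the difference is positive.

**Part II.** For additive values, $v_{ij}=h(\phi_i)+g(\phi_j)+\sum_{l\ne i,j}\bar g(\phi_l)$. Therefore $v_{ij}-v_{kj}=a(\phi_i)-a(\phi_k)$.

**Part III.** Let $f=F'$ and $I(s)=\int_0^sF$. Then $a(F(s))=(1-\lambda)s+\lambda I(s)/F(s)$. The ratio $F/f$ is continuous, nondecreasing, and zero at $0$. Hence $I(s)=\int_0^s(F/f)f<F(s)^2/f(s)$ for $s>0$, which gives $(I/F)'>0$. ∎

### B. Proof of Theorem 1

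Let all types above $\hat x$ bid according to $b^*$, and let the remaining types bid $\mathrm N$. For form F, make one exception: bidder 1's types in $[0,\hat x]$ bid $e(\hat x)$. This bid lies in $[r,b^*(\hat x)]$.

Consider a bidder of type $x$. Winning against a highest opposing signal $y>\hat x$ yields an expected gain with the sign of $x-y$. It remains to consider the event that all opposing signals are at most $\hat x$. There are three cases.

- *Form S.* The price is $r$. If $0<x_r<1$, the gain has the sign of $x-x_r$. If $x_r=0$, the event is null. If $x_r=1$, the gain is nonpositive.
- *Form F, bidder $i\ne1$.* The price is $e(\hat x)$, so the gain has the sign of $x-\hat x$.
- *Form F, bidder 1.* The price is $r\le e_0(\hat x)$, so the gain is nonnegative.

In each case, the prescribed bid collects all positive gains and no negative gain. ∎

### C. Preliminary Lemmas

Throughout this subsection, we fix an equilibrium and impose Assumptions 1 and 2. Let $G_i$ be the distribution function of bidder $i$'s bid, and let $\beta_i$ be its quantile function. We write $\boldsymbol G=(G_1,\dots,G_n)$ and $\boldsymbol G(r-)=\boldsymbol G(\mathrm N)$.

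In the *sorted profile*, each bidder $i$ bids $\beta_i(x_i)$. Its payoff from winning against a box of opposing signals is
$$B_i(x,\boldsymbol\phi)=\int_{\prod_{j\ne i}[0,\phi_j]}\Big(v(x,\boldsymbol x_{-i})-\max\{r,\ \beta_j(x_j):j\ne i\}\Big)\,d\boldsymbol x_{-i}.$$
The function $u_i$ always refers to the original equilibrium.

**Lemma 1 (Sorting).** *The sorted profile has almost surely the same winner as the original one, and gives almost every type $x$ of bidder $i$ the payoff $u_i(x)$. Moreover, for all $x$,*
$$B_i(x,\boldsymbol G(b))\le u_i(x)\quad(b\ge r),\qquad B_i(x,\boldsymbol G(b-))\le u_i(x)\quad(b>r).\tag{1}$$

*Proof.* **Part I.** Let $Q_i(b)$ be the probability that bid $b$ wins. The winning events for two bids $b<b'$ are nested and independent of $x_i$. The price does not depend on the winner's bid. Hence $U_i(x,b')-U_i(x,b)$ is zero if $Q_i(b')=Q_i(b)$, and is strictly increasing in $x$ otherwise.

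It follows that a higher type never optimally chooses a smaller winning probability than a lower type. Thus $Q_i(b_i)$ is almost surely a nondecreasing function of $x_i$. The function $Q_i(\beta_i(x_i))$ is also nondecreasing and has the same distribution. Therefore
$$Q_i(b_i)=Q_i(\beta_i(x_i))\quad\text{almost surely}.\tag{2}$$

Replace $b_i$ by $\beta_i(x_i)$, one bidder at a time. The bid distributions do not change, so neither do the functions $Q_i$. By (2) and nestedness, each replacement almost surely preserves whether $i$ wins. It therefore preserves the winner. A bidder's expected payment depends only on its winning probability and the opposing bid distributions. Hence the interim payoffs are preserved almost everywhere.

**Part II.** Let $b\ge r$ be a bid at which no opponent has an atom. In the original profile, $b$ beats bidder $j$ on an event of probability $G_j(b)$. In the sorted profile, it beats the lowest signals of the same total probability. The opponents are independent and $v$ is nondecreasing, so sorting weakly reduces the value won. It leaves the expected payment unchanged. Hence $B_i(x,\boldsymbol G(b))\le U_i(x,b)\le u_i(x)$. Taking one-sided limits gives (1). ∎

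The next proof uses the Bernoulli case of Efron's theorem [12]: if $\xi_1,\dots,\xi_l$ are independent Bernoulli variables and $\psi$ is coordinatewise nondecreasing, then $\mathbb E[\psi(\boldsymbol\xi)\mid\sum_j\xi_j=m]$ is nondecreasing in $m$ on the support of the sum.

**Lemma 2 (No Winning Ties).** *If $b\ge r$ and $G_k(b)>0$ for all $k$, then at most one bidder has an atom at $b$.*

*Proof.* Suppose that bidder $i$ and another bidder have atoms at $b$. We work in the sorted profile. Let $\pi_m$ be the probability that all opponents of $i$ bid at most $b$ and exactly $m$ of them bid $b$. Let $Y_m(x)$ be the conditional mean of $v(x,\boldsymbol x_{-i})-b$ on this event. We omit indices with $\pi_m=0$. By Efron's theorem, $Y_m(x)$ is nondecreasing in $m$.

Define
$$T(x)=\sum_m\frac{\pi_mY_m(x)}{m+1},$$
where the sum is over $m\ge1$ if $b>r$, and over $m\ge0$ if $b=r$. This is the gain from bidding $b$ instead of just below $b$, or instead of $\mathrm N$ when $b=r$. By Lemma 1, $T(x)\ge0$ for almost every type in the atom. Since $T$ is strictly increasing, $T(x)>0$ for almost every such type.

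Fix such a type, and let $m_0$ be the first index in the sum with $Y_{m_0}(x)>0$. The gain from bidding just above $b$ instead of $b$ is
$$\sum_m\frac{m\,\pi_mY_m(x)}{m+1}=m_0T(x)+\sum_m\frac{(m-m_0)\pi_mY_m(x)}{m+1}.$$
Every term on the right is nonnegative. If $m_0\ge1$, the first term is positive. If $m_0=0$, the last sum is positive, because $\pi_m>0$ for some $m\ge1$. This contradicts (1). ∎

We now define the path of marginal signals. It runs along a segment from $\boldsymbol 0$ to $\boldsymbol G(\mathrm N)$, and then follows $\boldsymbol G(b)$ for $b\ge r$. We fill every jump by a segment, and end the path at $(1,\dots,1)$. We parametrize it as $\boldsymbol\phi(t)$ with $\sum_i\phi_i(t)=t\in[0,n]$. Each $\phi_i$ is nondecreasing and Lipschitz.

For $0<t<n$, let $P(t)$ be the smallest bid $b$ with $\sum_iG_i(b)\ge t$. Define
$$\Phi(t)=\prod_i\phi_i(t),\qquad t_0=\max\Big\{\sum_iG_i(\mathrm N),\ \sup\{t:\Phi(t)=0\}\Big\}.$$
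For the rest of this subsection, we assume $t_0<n$. By Lemma 2, every filled segment that meets $(t_0,n)$ moves only one coordinate.

We call bidder $j$ *active* at $t$ if $\phi_j'(t)>0$. On $[t_0,n)$, define
$$s_j=\phi_j'\prod_{k\ne j}\phi_k,\qquad \rho_i=\phi_i\big[u_i(\phi_i)-B_i(\phi_i,\boldsymbol\phi)\big].$$
The bracket is the loss of bidder $i$'s marginal type from winning against exactly the current box. The factor $\phi_i$ makes the weights $s_j$ in the next lemma the same for all bidders.

**Lemma 3 (Losses).** *Each $\rho_i$ is locally Lipschitz on $[t_0,n)$ and has the following properties.*

1. *$\rho_i\ge0$, and $\rho_i=0$ at almost every $t$ at which $i$ is active.*
2. *Almost everywhere, $\rho_i'=\sum_{j\ne i}s_j\big(P-v_{ij}(\boldsymbol\phi)\big)$.*
3. *If $\Phi(t_0)=0$, then $\rho_i(t_0)=0$ for all $i$. If $\Phi(t_0)>0$, then $\rho_k(t_0)-\rho_i(t_0)$ has the sign of $\phi_i(t_0)-\phi_k(t_0)$.*

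*Proof.* **Part I.** We claim that $B_i(x,\boldsymbol\phi(t))\le u_i(x)$ for all $x$ and all $t\in(t_0,n)$. By (1), we only need to consider a segment that fills an atom of some bidder $j$ at a bid $b$.

If $j=i$, then $B_i$ is constant along the segment. If $j\ne i$, then $B_i$ is convex in $\phi_j$, because the added price is constant and $v$ is nondecreasing in $x_j$. For $b>r$, both endpoints satisfy (1). For $b=r$, the price is $r$ throughout the box, so convexity holds on all of $[0,G_j(r)]$. The value at $\phi_j=0$ is $0\le u_i(x)$. This proves the claim.

By Lemma 2, almost every type $x=\phi_i(t)>\phi_i(t_0)$ wins against exactly the box $\boldsymbol\phi(t)$ in the sorted profile. By Lemma 1, the claim holds with equality for such types. A null set of types corresponds to a null subset of $\{t:\phi_i'(t)>0\}$. This proves property 1.

**Part II.** Let $A_i(x,\boldsymbol\phi)$ be the integral of $v(x,\cdot)$ over the box. It is continuously differentiable, and
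$$B_i(x,\boldsymbol\phi(t))=A_i(x,\boldsymbol\phi(t))-\int_{t_0}^tP\,d\Big(\prod_{j\ne i}\phi_j\Big)-\text{constant}.$$
Hence $\sigma_i=u_i(\phi_i)-B_i(\phi_i,\boldsymbol\phi)$ is locally Lipschitz.

The change in bidder $i$'s own type contributes nothing to $\sigma_i'$ almost everywhere. Where $\phi_i'=0$, this follows from the Lipschitz property. At almost every $t$ with $\phi_i'>0$, the function $x\mapsto u_i(x)-B_i(x,\boldsymbol\phi(t))$ is differentiable at $\phi_i(t)$ and has an interior minimum there by Part I. Consequently,
$$\sigma_i'=\sum_{j\ne i}\phi_j'\Big(\prod_{k\ne i,j}\phi_k\Big)(P-v_{ij}).$$
Since $\sigma_i\phi_i'=0$ almost everywhere, we have $\rho_i'=\phi_i\sigma_i'$. This proves property 2.

**Part III.** We show that types $x\in(0,\phi_i(t_0))$ win with probability zero in the sorted profile. If $\Phi(t_0)>0$, then $\boldsymbol\phi(t_0)=\boldsymbol G(\mathrm N)$, so they abstain.

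Suppose that $\Phi(t_0)=0$, and that such a type wins with positive probability by bidding $b$. Then all coordinates of $\boldsymbol G(b)$ are positive, while $G_i(b-)\le x<\phi_i(t_0)$. Hence $\boldsymbol\phi(t_0)$ lies strictly inside the segment from $\boldsymbol G(b-)$ to $\boldsymbol G(b)$. This gives $\Phi(t_0)>0$, a contradiction.

Thus $u_i(\phi_i(t_0))=0$ whenever $\phi_i(t_0)>0$. If $\Phi(t_0)=0$, it follows that $\rho_i(t_0)=0$ for all $i$. Otherwise,
$$\rho_i(t_0)=\Phi(t_0)\Big(r-\mathbb E\big[v_i\mid x_i=\phi_i(t_0),\ x_l\le\phi_l(t_0)\text{ for }l\ne i\big]\Big).$$
Choose $j\ne i,k$. The difference between the expectations for $i$ and $k$ is the average of $v_{ij}-v_{kj}$ over the $j$th coordinate. Property 3 follows from Assumption 2 and symmetry. ∎

When only one bidder is active, all of its opponents may have positive losses, so the price need not match any pivotal value. We handle this by subtracting their common loss. Let $\rho_{(2)}$ be the second smallest of $\rho_1,\dots,\rho_n$, and define the *relative loss*
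$$d_i=\max\{\rho_i-\rho_{(2)},0\}.$$
At least two relative losses vanish at every $t$. We repeatedly use the fact that two locally Lipschitz functions have equal derivatives almost everywhere on the set where they agree.

**Lemma 4 (Relative Losses).** *For almost every $t\in(t_0,n)$, there is a number $c$ such that*
$$d_i'=\sum_{j\ne i}s_j(c-v_{ij})\quad\text{for all }i.\tag{3}$$
*Every term of this sum is nonnegative if $\phi_i$ is a smallest coordinate, and nonpositive if $\phi_i$ is a largest coordinate.*

*Proof.* **Part I.** Since $\sum_i\phi_i'=1$, some bidder is active at almost every $t$. Active bidders have $\rho_i=d_i=0$.

Where $\rho_{(2)}=0$, we have $d_i=\rho_i$, and (3) holds with $c=P$. Where $\rho_{(2)}>0$, exactly one bidder $j$ is active. Near such a point, $d_j=0$ and $d_i=\rho_i-\rho_{(2)}$ for $i\ne j$. Hence (3) holds with $c=P-\rho_{(2)}'/s_j$. In particular, almost everywhere,
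$$\sum_{j\ne i}s_j(v_{ij}-c)=0\quad\text{whenever }d_i=0.\tag{4}$$

**Part II.** We show that every active bidder $j$ satisfies
$$\min_{i\ne j}v_{ij}\le c\le\max_{i\ne j}v_{ij}.\tag{5}$$

*Case A: $j$ is the only active bidder.* Some $i\ne j$ has $d_i=0$, and (4) gives $v_{ij}=c$.

*Case B: there is another active bidder.* Suppose that $v_{ij}>c$ for all $i\ne j$. By (4) for bidder $j$, there is an active $l\ne j$ with $v_{jl}\le c<v_{lj}$. Assumption 1 implies $\phi_l>\phi_j$. Subtracting (4) for $j$ from (4) for $l$ gives
$$0=\sum_{m\ne j,l}s_m(v_{lm}-v_{jm})+s_j(v_{lj}-c)+s_l(c-v_{jl}).$$
By Assumption 2, the right side is positive, a contradiction. Reversing the inequalities proves the upper bound in (5).

Finally, let $\phi_i$ be a smallest coordinate and let $j\ne i$ be active. Assumption 2 gives $v_{ij}=\min_{l\ne j}v_{lj}\le c$. The argument for a largest coordinate is symmetric. ∎

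**Lemma 5 (Extreme Bidders).** *For every $t\in[t_0,n)$, if $\phi_i(t)$ is a smallest or a largest coordinate, then $d_i(t)=0$.*

*Proof.* By Lemma 3, $\phi_i$ is constant on every interval where $d_i>0$. Suppose that $d_i(t)>0$.

*Case A: $\phi_i(t)$ is smallest.* Follow the path forward from $t$. As long as $d_i>0$, bidder $i$ does not move, so its coordinate remains smallest. By Lemma 4, $d_i$ is nondecreasing there, and it never returns to zero. Hence $\phi_i(t)=\phi_i(n)=1$. All coordinates then equal one at $t$, which contradicts $t<n$.

*Case B: $\phi_i(t)$ is largest.* Follow the path backward to the last zero $t_1$ of $d_i$, or to $t_1=t_0$ if there is none. Bidder $i$ does not move on $[t_1,t]$, so its coordinate is largest throughout. If $t_1=t_0$, property 3 of Lemma 3 shows that $\rho_i(t_0)$ is minimal. Thus $d_i(t_1)=0$ in either case. Lemma 4 gives $d_i(t)\le d_i(t_1)=0$, a contradiction. ∎

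### D. Proof of Theorem 2

If $t_0=n$, everyone abstains. Then $e(1)\le r$, and the equilibrium has form S with $\hat x=x_r=1$. We now assume $t_0<n$.

**Step 1: Off the diagonal, only a unique extreme bidder moves.** Consider almost any $t$ at which the coordinates are not all equal, and let $j$ be active. Suppose that $\phi_j$ is neither the unique smallest nor the unique largest coordinate. Then we can choose bidders $L,H\ne j$ with the smallest and the largest coordinates, respectively.

By Lemma 5, $d_L=d_H=0$, and hence $d_L'=d_H'=0$. By Lemma 4, every term of (3) vanishes for both bidders. Thus $v_{Lj}=c=v_{Hj}$, which contradicts Assumption 2.

**Step 2: The shape of the path.** Let $(t_1,t_2)$ be a maximal open subinterval of $(t_0,n)$ on which the coordinates are not all equal. Since $n\ge3$, the second smallest coordinate is neither the unique smallest nor the unique largest. By Step 1, it has derivative zero almost everywhere. Hence it equals a constant $\hat x$ on the interval.

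All coordinates are equal at $t_2$, so they equal $\hat x$ there. By monotonicity, none exceeds $\hat x$ earlier. Therefore $n-1$ coordinates equal $\hat x$ throughout $[t_1,t_2]$, and the remaining one is below $\hat x$ before $t_2$. In particular, the coordinates are not all equal at $t_1$, so maximality gives $t_1=t_0$.

Thus the path consists of at most one initial segment, along which a single coordinate moves, followed by the diagonal. If there is no such segment, we set $t_2=t_0$ and $\hat x=t_0/n$.

**Step 3: Above the cutoff.** On $(t_2,n)$, all bidders are active, so all $\rho_i$ vanish. Lemma 3 gives $P(t)=b^*(t/n)$ almost everywhere. Hence $\beta_i(x)=b^*(x)$ for almost every $x>\hat x$, and such a type wins exactly when its signal is highest.

The function $Q_i$ is strictly increasing on $(b^*(\hat x),b^*(1))$. By (2), the original bid also equals $b^*(x_i)$ almost surely when $x_i>\hat x$. By Lemma 1, the original and sorted profiles have the same winner.

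**Step 4: Below the cutoff.**

*Case A: $t_2=t_0$.* If $\hat x>0$, then $\boldsymbol\phi(t_0)=\boldsymbol G(\mathrm N)$, so the types below $\hat x$ abstain. The equality $\rho_i(t_0)=0$ gives $e(\hat x)=r$. If $\hat x=0$, then $b^*\ge r$, so $e(0)=b^*(0)\ge r$. In both cases, $\hat x=x_r$ and the equilibrium has form S.

*Case B: $t_2>t_0$.* Let bidder 1 be the one that moves on the initial segment. If $\phi_1(t_0)>0$, Lemma 3 gives
$$\rho_1(t_0)>\rho_2(t_0)=\dots=\rho_n(t_0).$$
Since $n\ge3$, this implies $d_1(t_0)>0$, which contradicts Lemma 5. Hence $\phi_1(t_0)=0$.

Almost every type $x<\hat x$ of bidder 1 therefore wins against exactly the box $[0,\hat x]^{n-1}$, and the equilibrium has form F. Such a type pays at least $r$ and has a nonnegative payoff. Letting $x\downarrow0$ gives $e_0(\hat x)\ge r$. ∎

### E. Proof of Theorem 3

Sufficiency follows from Proposition 1 and Theorem 2. For necessity, suppose that $a$ is not strictly increasing.

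**Step 1: Construction.** For $x>0$,
$$\bar g(x)-g(0)\le\bar h(x)-h(0)<h(x)-h(0),$$
so $a(x)>a(0)$. Hence the continuous function $a$ is not strictly monotone, and $a(y_0)=a(y_1)$ for some $0<y_0<y_1\le1$. This gives $\bar g(y_1)-\bar g(y_0)=h(y_1)-h(y_0)>0$.

Let $\mu$ be the average of $g$ over $[y_0,y_1]$, and define
$$p_l=a(y_0)+\mu+(l-1)\bar g(y_1)+(n-l)\bar g(y_0),\qquad l=1,\dots,n.$$
Since $b^*=a+g+(n-1)\bar g$, we have $b^*(y_0)\le p_1<\dots<p_n\le b^*(y_1)$. Let bidder $l$ bid $p_l$ on $[y_0,y_1]$, and follow $b^*$ elsewhere.

**Step 2: Optimality.** Consider type $x$ of bidder $i$, and condition on the highest opposing bid.

If this bid is $b^*(y)$ with $y\notin[y_0,y_1]$, winning yields $h(x)-h(y)$.

If it is $p_l$, then $x_l\in[y_0,y_1]$. The other opponents' signals are bounded by $\phi_m=y_1$ for $m<l$, and by $\phi_m=y_0$ for $m>l$. Define $\phi_i$ by the same rule. Since $a(\phi_i)=a(y_0)$, winning yields
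$$h(x)+\mu+\sum_{m\ne i,l}\bar g(\phi_m)-p_l=h(x)-h(\phi_i).$$
This equals $h(x)-h(y_0)$ for $l<i$, and $h(x)-h(y_1)$ for $l>i$.

The prescribed bid collects all positive gains and no negative gain, so the profile is an equilibrium.

**Step 3: It is not a cutoff profile.** The constant bids on $[y_0,y_1]$ would force $\hat x\ge y_1$. However, the highest signal wins when all signals are below $y_0$. This agrees with neither form S nor form F. ∎

### F. Proof of Theorem 4

For a symmetric common value $V$, define
$$p(z,w)=v_{12}(z,w,\dots,w),\qquad q(z,w)=v_{23}(z,w,\dots,w).$$
Write each bounded signal as its bound times a uniform variable. Then $p$ and $q$ are $C^2$ on $[0,1]^2$, and they agree when $z=w$. Hence $q-p=(z-w)R_V$, where
$$R_V(z,w)=\int_0^1\partial_z(q-p)\big(w+\tau(z-w),w\big)\,d\tau.$$
The map $V\mapsto R_V$ is linear and continuous from $C^2$ to $C^1$.

**Step 1: A sufficient condition.** Let $V$ be positive with positive partial derivatives. Let $z(\cdot)$ be a piecewise $C^1$ increasing bijection of $[0,1]$ such that
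$$(z(w)-w)\,R_V(z(w),w)=0\quad\text{for all }w.\tag{6}$$
Put $\boldsymbol\phi(w)=(z(w),w,\dots,w)$, and let type $\phi_i(w)$ of bidder $i$ bid $P(w)=p(z(w),w)$. These bid functions are continuous and strictly increasing, and they have the same range. By (6), all pivotal values at $\boldsymbol\phi(w)$ equal $P(w)$.

The payoff of type $x$ of bidder $i$ from bid $P(w)$ has derivative
$$\sum_{j\ne i}\phi_j'\Big(\prod_{k\ne i,j}\phi_k\Big)\Big(\mathbb E[V\mid x_i=x,\ x_j=\phi_j,\ x_k\le\phi_k\text{ for }k\ne i,j]-P(w)\Big).$$
This is nonnegative when $\phi_i(w)<x$, and nonpositive when $\phi_i(w)>x$. Bids outside the common range are equivalent to its endpoints. Hence the profile is an equilibrium.

**Step 2: An additive base function.** Choose a smooth nondecreasing function $\gamma$ that equals $x$ near $0$ and is constant on $[1/3,1]$. Define
$$\psi(x)=\gamma(x)+\int_0^x\frac{\gamma(y)}{y}\,dy,\qquad V_0(\boldsymbol x)=1+\sum_i\psi(x_i).$$
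Then $\psi$ is smooth, $\psi'>0$, and $\psi-\bar\psi=\gamma$. For $V_0$, we have $q-p=\gamma(w)-\gamma(z)$. Thus $R_{V_0}=0$ on $[1/3,1]^2$.

**Step 3: A perturbation.** Let
$$W(\boldsymbol x)=\frac{14}{n-1}\sum_{i<j}x_ix_j-\sum_i\Big(\frac43x_i^3+2x_i\Big).$$
The function $\sum_{i<j}x_ix_j$ contributes $(n-1)w(w-z)/4$ to $q-p$. The additive part of $W$ contributes $z^3-w^3+z-w$. Therefore
$$R_W(z,w)=z^2+zw+w^2-\tfrac72w+1.$$
On the rectangle $z\in[1/3,1]$, $w\in[0.45,0.7]$, the function $R=R_W$ satisfies
$$\partial_zR>0,\qquad\partial_wR<0,\qquad R(1/3,w)<0<R(1,w).\tag{7}$$
For the last two inequalities, note that $R_W(1/3,0.45)<-0.11$ and $R_W(1,0.7)=0.74$. It also satisfies
$$R(0.45,0.45)>0,\qquad R(0.6,0.6)<0,\qquad R(0.7,0.7)>0,\tag{8}$$
since these values are $0.0325$, $-0.02$, and $0.02$.

For small $\varepsilon>0$, the function $V_0+\varepsilon W$ is positive and has positive partial derivatives. Its function $R$ equals $\varepsilon R_W$ on the rectangle. All these inequalities are strict on compact sets, so they hold for every symmetric $V$ in a $C^2$ neighborhood of $V_0+\varepsilon W$.

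**Step 4: The asymmetric equilibrium.** Fix $V$ in this neighborhood. By (7) and the implicit function theorem, $R_V(z,w)=0$ defines a strictly increasing $C^1$ function $z_0(w)$ on $[0.45,0.7]$. By (8), $z_0(w)<w$ at both endpoints, and $z_0(0.6)>0.6$.

Let $J$ be the maximal interval around $0.6$ on which $z_0(w)>w$. Then $z_0(w)=w$ at both ends of $J$. Set $z=z_0$ on $J$, and $z(w)=w$ elsewhere. This is a piecewise $C^1$ increasing bijection that satisfies (6) and differs from the identity. Step 1 gives the required equilibrium. ∎
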